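# Quasi-criticality in the thermodynamic limit: which exponents do non-conserved neuronal avalanches have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Levina–Herrmann–Geisel network of integrate-and-fire neurons with depressing synapses is a standard example of self-organized quasi-criticality. Simulations and a heuristic field theory by Bonachela, de Franciscis, Torres and Muñoz indicate that it hovers around a critical point, and that avalanches with exponent 3/2 require the synaptic parameter to be tuned to $\alpha\approx1.4$. Here we derive its thermodynamic limit rigorously, in the regime where finitely many avalanches occur per synaptic recovery time. The limit is a piecewise deterministic Markov process with a unique steady state. The hovering is real, and we obtain the density of the branching ratio. The phase diagram, however, is not the reported one: the only critical point is $\alpha=1$. For every $\alpha>1$ a positive fraction of the avalanches is of the order of the system size. The remaining ones follow power laws without tuning, with size and duration exponents 2 and 3 instead of 3/2 and 2. Both amplitudes are fixed exactly by the frequency of the system-size events.

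*Keywords: Neuronal avalanches. Self-organized quasi-criticality. Synaptic depression. Branching processes.*

## 1. Introduction and outlook

### 1.1. Hovering around a critical point

A slowly driven system with a conservation law can settle at a critical point without tuning [1]. If the dynamics is dissipative and a loading mechanism makes up for the losses, the control parameter is instead expected to move back and forth across its critical value, even in an infinite system. Bonachela and Muñoz called this *self-organized quasi-criticality* (SOqC) [2]. The distinction matters for the cortex. There Beggs and Plenz observed avalanches with the exponents of a critical branching process, 3/2 for sizes and 2 for durations [3], although no conservation law is apparent.

### 1.2. Critical or quasi-critical synapses?

Levina, Herrmann and Geisel (LHG) proposed synaptic depression as the explanation [4]. Their mean-field argument gives a critical mean coupling whenever the maximal synaptic strength $\alpha$ is at least one.

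Bonachela, de Franciscis, Torres and Muñoz disputed this conclusion [5]. Simulating up to 3000 neurons, they found a broad distribution of couplings, a subcritical phase below $\alpha_c\approx1.4$ and a supercritical phase above it. They supported these findings with a heuristic Langevin equation. Later work has kept the SOqC classification [6–8], and in related stochastic models the largest events have been identified as "dragon kings" [9]. To our knowledge, neither the hovering nor the phase diagram has been derived from the rules of the LHG model. The recent rigorous work [10] on depressing synapses treats neurons with bounded firing rates, which have no instantaneous avalanches.

Two ideas used below come from elsewhere. Sornette observed that sweeping a parameter through an instability produces power laws with shifted exponents [11]. Duplat *et al.* recently applied such an average to an earthquake model, with a numerically measured distribution of distances to criticality [12]. Also, limits in which a deterministic drift alternates with macroscopic events are known for stochastic neural networks [13] and for mean-field frozen percolation, where the events occur at random times [14].

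### 1.3. Goals and outlook

Our aim is to replace the numerical picture of [5] by theorems. Section 2 defines the model, and Section 3 derives its thermodynamic limit. Section 4 obtains the steady state, the exponents and the phase diagram. Section 5 gives a bound for finite networks that holds at all times. The Appendix proves that the steady state is unique.

## 2. The Levina–Herrmann–Geisel model

There are $N$ neurons with potentials $V_j\in[0,1)$. The synapses leaving a neuron are known to synchronize [5], so we give them a common strength $w_j=uJ_{ij}$. Fix $\alpha>0$ and $0<u<1$, and put $q=1-u$. The recovery time is $\tau_J$ driving steps, and we take it as the unit of time.

- *Driving.* Inputs arrive as a Poisson process of rate $\tau_J$. Each raises the potential of a uniformly chosen neuron by $I$.
- *Firing.* If $V_j\ge1$, neuron $j$ spikes and $V_j\to V_j-1$.
- *Integration.* In the version of [5], every other neuron then gains $w_j/(N-1)$. In the original *self-coupled* version [4], all neurons gain $w_j/N$.
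- *Depression.* After the spike, $w_j\to qw_j$.
- *Recovery.* Between spikes, $\dot w_j=\alpha-w_j$.

Avalanches are instantaneous on the scale of driving and recovery, so the explosive phase of [5] does not arise. The size $s$ of an avalanche is its number of spikes, and the duration $D$ is its number of generations.

The $k$-th spike of neuron $j$ in an avalanche releases $q^{k-1}w_j$, so every avalanche is finite. A spike never lowers the potential of another neuron. Hence the order of firing is irrelevant, and the spike counts form the smallest vector that leaves all potentials below threshold. This is the least action principle [15].

Initially the potentials are independent and uniform, and all strengths equal some $w_0\in[0,\min(1,\alpha))$. In Sections 3 and 4 we take

$$N\to\infty,\qquad I\to0,\qquad \tau_JI\to\Gamma\in(0,\infty).\tag{1}$$

The parameter $\Gamma$ is the mean number of avalanches per recovery time. The first protocol of [5], $\tau_J=10N$ and $I=7.5/N$, has $\Gamma=75$. Condition (1) also allows $\tau_J$ to grow arbitrarily slowly with $N$.

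Below, $c$ and $C$ denote positive constants that depend only on fixed parameters, and $o(1)$ is meant in probability.

## 3. Model analysis

### 3.1. Static limit

With a fixed strength $\sigma<1$, an avalanche in a large network is a branching process with Poisson($\sigma$) offspring [16]. We need some standard facts about this process, valid for any $\sigma>0$ [17]. Its size is $s$ with probability

$$B_\sigma(s)=\frac{(\sigma s)^{s-1}e^{-\sigma s}}{s!},\tag{2}$$

and $B_1(s)\sim(2\pi)^{-1/2}s^{-3/2}$. It is infinite with probability $\zeta(\sigma)$, the largest root of $1-\zeta=e^{-\sigma\zeta}$. Thus $\zeta=0$ for $\sigma\le1$, and $\zeta(1+x)\sim2x$ as $x\downarrow0$. A supercritical process conditioned to be finite has Poisson offspring with mean $\sigma(1-\zeta)<1$.

### 3.2. Dynamic model

With dynamic synapses, the state of the infinite network is a *profile* $m(a)$. For $0\le a<1$, this is the strength of the neurons at distance $a$ below threshold. We extend it by $m(a+1)=q\,m(a)$, which accounts for repeated spikes. The *branching ratio* is $\sigma=m(0)$.

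The *limit process* starts from $m=w_0$ on $[0,1)$ and follows three rules.

1. Synapses recover: $\partial_tm(a)=\alpha-m(a)$ for $0\le a<1$.
2. Avalanches start at rate $\Gamma$. Each is a Poisson($\sigma$) branching process. If it is finite, it leaves $m$ unchanged.
3. An infinite avalanche is called a *king*. Its *extent* $b$ is the positive root of
$$\int_0^bm(a)\,da=b,\tag{3}$$
and it replaces $m(\cdot)$ by $m(\cdot+b)$.

These rules keep $m$ right-continuous and non-increasing on $[0,\infty)$. A king requires $m(0)>1$, so (3) has a unique positive root, and $m(b)<1$. *Every king leaves the network strictly subcritical.*

**Theorem 1.** *Assume (1) and fix $T$. Either version of the network can be coupled to the limit process so that, with probability tending to one, the following holds during $[0,T]$. Avalanches occur at the same times in both. Finite avalanches have the same sizes and durations. A king of extent $b$ corresponds to an avalanche of $N(b+o(1))$ spikes. The mean strength $\bar w=N^{-1}\sum_jw_j$ equals $\int_0^1m+o(1)$.*

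*Proof.* The difficulty is that avalanches are deterministic, so the potentials carry information about the past. We show that each king stops in a region that has not yet been examined. The representation by a moving front is the one used for epidemics by Sellke [18].

**Step 1: a front on a circle.** Let $a_j=1-V_j(0)$. Let $K_j$ and $n_j$ count the inputs and the spikes of neuron $j$. Let $\Phi$ be the sum of $w/(N-1)$, or of $w/N$, over all past spikes. Between avalanches,

$$1-V_j=a_j+n_j-\Phi-e_j\in(0,1],\qquad e_j=IK_j-\rho_j.\tag{4}$$

Here $\rho_j$ is the contribution of neuron $j$ to $\Phi$ in the version of [5], and zero in the self-coupled version.

A spike removes $uw_j$ from $\sum_jw_j$, and recovery adds at most $\alpha N$ per unit time. Hence $\Phi(T)\le2\alpha(1+T)/u$. The variable $K_j(T)$ is Poisson with mean $\tau_JT/N$, so for any fixed $\eta>0$ and large $N$,

$$\mathbb P\big(IK_j(T)\ge\eta\big)\le\left(\frac{e\,\tau_JI\,T}{\eta N}\right)^{\eta/I}=o(1/N).\tag{5}$$

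It follows that the $n_j$ are bounded and $\max_j|e_j|=o(1)$. The neurons therefore sit at almost fixed points $a_j$ of a circle of length one, and they fire when the front $\Phi$ passes them.

**Step 2: landing points.** In the limit process, put $\phi_0=0$ and $\phi_k=b_1+\dots+b_k$. Given the past, the extent of the next king is a strictly increasing function of the waiting time, which has a density. The $\phi_k$ are thus almost surely distinct modulo one.

It suffices to work on the event that those reached before $T$ are more than $2\varepsilon$ apart on the circle, and to let $\varepsilon\to0$ at the end. Let $A_k$ be the set of neurons with $a_j$ within $\varepsilon$ of $\phi_k$ on the circle.

**Step 3: an auxiliary network.** In stage $k$ of the auxiliary network, only neurons of $A_k$ may fire. When an avalanche reaches $\eta N$ spikes, with $\eta=\varepsilon/(4\max(1,\alpha))$, we compute $\phi_{k+1}$ from (3) and proceed as follows.

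- Each neuron outside $A_{k+1}$ is forced to fire until $n_j=\lceil\phi_{k+1}-a_j\rceil$.
- Each neuron of $A_{k+1}$ is forced to fire until $n_j=n$, where $n$ is the integer with $|a_j+n-\phi_{k+1}|<\varepsilon$.
- The neurons of $A_{k+1}$ then relax by the ordinary rule, and stage $k+1$ begins.

For the neurons outside $A_0,\dots,A_k$, this construction uses only how many lie in each remaining arc. So when a set $A_k$ is opened, its neurons are independent given the history and their number, with uniform positions and Poisson inputs. They have all fired at the same times. Until the front reaches them, they therefore share the same $\rho_j$ and the same strength, which is exactly the $\sigma$ of the limit process.

Put $x_j(t)=a_j+n-e_j(t)$, and call $j\in A_k$ *waiting* if the front has not yet reached $x_j$. While $j$ waits, $x_j$ can only decrease and $\Phi$ can only increase. Hence the history reveals about a waiting neuron only that $x_j(t)>\Phi(t)$, and the waiting neurons remain conditionally independent.

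As long as $|\Phi-\phi_k|\le\varepsilon/2$, Step 1 gives three uniform estimates:

- the unconditioned density of $x_j$ just ahead of $\Phi$ is $(1+o(1))/(2\varepsilon)$;
- the probability that $x_j>\Phi$ is $(\phi_k+\varepsilon-\Phi+o(1))/(2\varepsilon)$;
- by the Glivenko–Cantelli theorem, there are $N(\phi_k+\varepsilon-\Phi+o(1))$ waiting neurons.

We stop the construction if the last estimate fails, which has vanishing probability. The conditional density of waiting neurons just ahead of the front is then $N(1+o(1))$.

Avalanches therefore start at rate $(\tau_J/N)\,NI\,(1+o(1))=\Gamma+o(1)$. Each spike triggers a binomial number of further spikes, with mean $\sigma(1+o(1))$ and at least $\varepsilon N/4$ trials. So for any fixed $R$ we can match the avalanche times, and the first $R$ spikes of each avalanche, with those of the limit process.

If $\sigma>1$, an avalanche that stops at size $s\le\eta N$ has only $s-1$ offspring from its first $s$ spikes. By Chernoff's bound this has probability at most $e^{-c's}$, with $c'=c'(\sigma)>0$. Let $N\to\infty$ and then $R\to\infty$. With probability tending to one, an avalanche reaches $\eta N$ spikes exactly when its partner is a king.

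**Step 4: the two networks agree.** Suppose that the true and auxiliary networks agree at the start of stage $k$, with $\Phi=\phi_k+o(1)$. Finite avalanches move $\Phi$ by $O(1/N)$, so no neuron outside $A_k$ reaches threshold during them. By (4), all but $o(N)$ neurons have fired as the limit process prescribes. Their strengths are thus given by $m$, which also proves the claim about $\bar w$.

Now let a true avalanche pass $\eta N$ spikes and raise $\Phi$ by $a\ge\eta$ in total. By (4) and the Glivenko–Cantelli theorem, it contains $N(a+o(1))$ spikes, whose contributions to $\Phi$ sum to $\int_0^am+o(1)$. This sum must equal $a$. The function $\int_0^am-a$ is concave and has $b$ as its only positive zero, so $a=b+o(1)$.

By (4), the true counts equal the forced ones outside $A_{k+1}$ and are at least the forced ones inside. The auxiliary relaxation therefore stays below the true counts. Its final state is stable inside $A_{k+1}$ by construction. It is also stable outside, where the potentials are at most the true ones. By least action the two final states coincide, which completes the induction. ∎

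## 4. Analytical results

### 4.1. The steady state

Let $\alpha>1$, and let $\sigma_n^-$ be the branching ratio just after the $n$-th king. The Appendix proves the following.

**Lemma.** *The empirical distribution of the pairs $(\sigma_n^-,b_n)$ converges weakly, in probability, to a law that does not depend on the initial state. Under this law, $\sigma^-<1$ and $b>0$ almost surely.*

Let $G$ be the limiting distribution function of $\sigma^-$, so that $G(1-)=1$. Define $W(\sigma)=1$ for $\sigma\le1$, and

$$W(\sigma)=\exp\left(-\Gamma\int_1^\sigma\frac{\zeta(x)}{\alpha-x}\,dx\right),\qquad1<\sigma<\alpha.\tag{6}$$

**Theorem 2.** *Let $\alpha>1$. In the limit process, the following long-time frequencies exist in probability and do not depend on $w_0$.*

*(i) The fraction of avalanches that are kings is $P_\infty>0$, where*

$$\frac1{\Gamma P_\infty}=\int_0^\alpha\frac{G(\sigma)W(\sigma)}{\alpha-\sigma}\,d\sigma.\tag{7}$$

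*(ii) The branching ratio has the density*

$$p(\sigma)=\Gamma P_\infty\,\frac{G(\sigma)W(\sigma)}{\alpha-\sigma},\qquad0<\sigma<\alpha.\tag{8}$$

*(iii) The fraction of avalanches of size $s$ is $P(s)=\int p(\sigma)B_\sigma(s)\,d\sigma$. As $s\to\infty$ and $n\to\infty$,*

$$P(s)\sim\frac{\Gamma P_\infty}{\alpha-1}\,s^{-2},\qquad P(n<D<\infty)\sim\frac{2\pi^2}{3}\,\frac{\Gamma P_\infty}{\alpha-1}\,n^{-2}.\tag{9}$$

By Theorem 1, these are the frequencies in the network when $N\to\infty$ and then $T\to\infty$. The second law in (9) is cumulative, so it corresponds to a duration exponent 3. For $\sigma\ge1$ we have $G=1$, so (8) is explicit there up to its normalization.

*Proof.* **The density.** Call the interval between two kings a cycle. It starts at some $\sigma^-<1$. The branching ratio then rises at speed $\alpha-\sigma$, and kings occur at rate $\Gamma\zeta(\sigma)$, which vanishes below one. The cycle thus reaches a level $\sigma>\sigma^-$ with probability $W(\sigma)$, whatever happened earlier. The mean time it spends in $d\sigma$ is

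$$\mathbf 1_{\{\sigma>\sigma^-\}}\,\frac{W(\sigma)}{\alpha-\sigma}\,d\sigma.$$

Integrate a bounded function of $\sigma$ over one cycle. The conditional mean of the result is Lipschitz in $\sigma^-$. Its conditional variance is bounded, because cycle lengths have uniformly exponential tails. The Lemma and the law of large numbers for martingale differences now give (8), with a prefactor equal to the number of kings per unit time. That number is $\Gamma P_\infty$, and normalization gives (7). The integral in (7) is finite because $W(\sigma)\le C(\alpha-\sigma)^c$.

The number of avalanches of size $s$ up to time $T$ differs from $\Gamma\int_0^TB_{\sigma(t)}(s)\,dt$ by a martingale of variance at most $\Gamma T$. This gives the formula for $P(s)$, and the same argument applies to durations.

**Sizes.** Since $G(1-)=1$, the density $p$ is continuous at one, with $p(1)=\Gamma P_\infty/(\alpha-1)$. From (2),

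$$s^2P(s)=\int p(\sigma)\,\frac{s^s\sigma^{s-1}e^{-s\sigma}}{(s-1)!}\,d\sigma.\tag{10}$$

The kernel is a gamma density with mean one and variance $1/s$. It tends to zero uniformly outside any neighbourhood of one. Hence $s^2P(s)\to p(1)$.

**Durations.** For $\sigma\le1$, let $Q_n$ be the probability that $D>n$. Then $Q_0=1$ and $Q_{n+1}=1-e^{-\sigma Q_n}$. For $x>0$ one has $0\le(1-e^{-x})^{-1}-x^{-1}-\tfrac12\le x/12$. Iterating,

$$\frac1{Q_n}=\sigma^{-n}+\sum_{k=0}^{n-1}\sigma^{-(n-1-k)}\left(\tfrac12+\delta_k\right),\qquad0\le\delta_k\le\frac{Q_k}{12}\le\frac1{6(k+2)}.$$

For $\sigma=1-x/n$ this gives $nQ_n\to2x/(e^x-1)$. The inequality of arithmetic and geometric means gives $nQ_n\le2\sigma^{(n-1)/2}\le2e^{-x/4}$ for $n\ge2$.

For $\sigma>1$, we have $P(n<D<\infty)=(1-\zeta)\,Q_n(\sigma^*)$ with $\sigma^*=\sigma(1-\zeta)$. Here $1-\sigma^*\sim\sigma-1$ near one, and $1-\sigma^*\ge c(\sigma-1)$ on $(1,\alpha]$. The two sides of the critical point therefore contribute equally, and dominated convergence yields

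$$n^2P(n<D<\infty)\to2p(1)\int_0^\infty\frac{2x\,dx}{e^x-1}=\frac{2\pi^2}3\,p(1).\qquad∎$$

### 4.2. Characterization of criticality

For $\alpha\le1$ there are no kings, and $\sigma(t)\to\alpha$. Hence $P(s)=B_\alpha(s)$. For all $u$ and $\Gamma$, the phase diagram is as follows.

| | Branching ratio | Finite avalanches | Kings |
|---|---|---|---|
| $\alpha<1$ | equal to $\alpha$ | exponential cut-off | none |
| $\alpha=1$ | equal to 1 | $P(s)\sim(2\pi)^{-1/2}s^{-3/2}$ | none |
| $\alpha>1$ | density (8) | $P(s)\sim p(1)\,s^{-2}$ | fraction $P_\infty>0$ |

The transition is continuous. The rate of kings never exceeds $\Gamma\zeta(\alpha)$. For $0<\eta<1$, a cycle passes the level $\alpha-\eta(\alpha-1)$ within a time $\ln\frac{\alpha}{\eta(\alpha-1)}$, unless it has already ended. The mean cycle length thus satisfies

$$\frac1{\Gamma\zeta(\alpha)}\le\frac1{\Gamma P_\infty}\le\ln\frac\alpha{\eta(\alpha-1)}+\frac1{\Gamma\zeta\big(\alpha-\eta(\alpha-1)\big)}.$$

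Letting $\alpha\downarrow1$ and then $\eta\to0$ gives

$$P_\infty\sim2(\alpha-1).\tag{11}$$

These results can be compared directly with [4] and [5].

*The mean coupling is critical.* Kings contain all but a vanishing fraction of the spikes. By (3), the mean strength of their spikes is exactly one, as LHG predicted. This constrains an average over spikes, whereas each avalanche starts from a ratio drawn from (8).

*The hovering is real.* The density (8) is positive on both sides of one. The mean strength $\bar w$ also obeys $\dot{\bar w}=\alpha-\bar w$ between kings. It therefore spends at most a fraction $\Gamma P_\infty\,dw/(\alpha-w)$ of the time in an interval $dw$, and cannot develop a delta peak. This proves the central observation of [5].

*The critical point is $\alpha=1$.* The criterion used in [5] is that the upper end of the distribution of $\bar w$ reaches the static critical point. Cycles of any length have positive probability, so for $\alpha>1$ this upper end is $\alpha$ itself. The same criterion, applied to the exact distribution, thus gives $\alpha_c=1$. The range $1<\alpha<1.4$, reported as subcritical, belongs to the phase with kings.

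We add a heuristic remark on why the simulations showed something else. For large $\Gamma$, (6) gives $W(1+x)\approx\exp[-\Gamma x^2/(\alpha-1)]$, while the kernel in (10) has width $s^{-1/2}$. The exponent 2 should thus appear only for $s\gg\Gamma/(\alpha-1)$. For $\Gamma=75$ and $\alpha=1.4$ this scale is about 190, which is not small compared with the simulated network sizes.

## 5. A simple bound for finite networks

So far $N\to\infty$ was taken before $T\to\infty$. For the self-coupled network, the failure of the 3/2 law can also be proved in the opposite order, and for diverging $\Gamma$. Write $L=\ln N$ and $\Gamma=\tau_JI$. In a given time window, let $\langle s\rangle$ be the expected number of spikes divided by the expected number of avalanches, and define size frequencies in the same way.

**Theorem 3.** *Consider the self-coupled network with $\alpha>1$. Suppose that $I\to0$, that $NI$ and $\Gamma$ are bounded below, and that $\Gamma\le N^{1/2-\varepsilon}$. For large $N$, in every time window longer than $CL$, however late,*

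$$\langle s\rangle\ge\frac{cN}{(\Gamma+L)L},\qquad\sup_s\,s^{1/2}P(\mathrm{size}\ge s)\ge\frac{c\sqrt N}{(\Gamma+L)L}\longrightarrow\infty.\tag{12}$$

No law bounded by a multiple of $s^{-3/2}$ satisfies (12). The hypotheses cover both driving protocols of [5], since the second, $I=N^{-0.6467}$, has $\Gamma=10N^{0.3533}$.

*Proof.* Here $V_j=X_j+\Phi$ modulo one, with $X_j=V_j(0)+IK_j$. At every fixed time the $X_j$ are independent and uniform on the circle.

An avalanche starts only when a neuron within $I$ of threshold receives an input. By Chernoff's bound, the largest number of the $X_j$ in an arc of length $I$ has mean at most $C(NI+L)$. Each neuron receives inputs at rate $\Gamma/(NI)$. The mean rate of avalanches is thus at most $C\Gamma L$.

To bound the spikes from below, take times $t_0<t_1<t_2$. Choose the constant $t_1-t_0$ so that $\alpha(1-e^{-(t_1-t_0)})=\kappa^2$ with $\kappa>1$, and put $t_2-t_1=\Delta=C_1L/\Gamma$. With probability tending to one, two facts hold.

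- No neuron gains more than $1/4$ from inputs during $[t_0,t_2]$. This follows as in (5).
- For all $\phi$ and all $x\in[0,1/4]$, at least $(Nx+\Gamma\Delta)/\kappa$ neurons satisfy
$$\big((X_j(t_1)+\phi)\bmod1\big)+x+I\big(K_j(t_2)-K_j(t_1)\big)\ge1.$$

For the second fact, the count at fixed $(\phi,x)$ is binomial with mean $Nx+\Gamma\Delta-o(1)$. Chernoff's bound, a union bound over a grid of mesh $N^{-2}$, and monotonicity in the end points of the arc give the claim for large $C_1$.

Suppose that $\Phi(t_2)-\Phi(t_0)\le1/4$. Then no neuron fires twice in $[t_0,t_2]$, so each spike in $(t_1,t_2]$ has strength at least $\kappa^2$. With $x=\Phi(t_2)-\Phi(t_1)$, we get $Nx\ge\kappa(Nx+\Gamma\Delta)$, which is impossible.

Hence, with probability tending to one, an interval of length $C(1+L/\Gamma)$ contains at least $N/(4\alpha)$ spikes. Dividing the two rates gives the first bound in (12). An avalanche raises $\Phi$ by at most $\alpha/u$, so its size is at most $CN$. The second bound then follows from $\langle s\rangle=\sum_{s\le CN}P(\mathrm{size}\ge s)$. ∎

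For fixed $\Gamma$, the same two rates show that avalanches smaller than $N/L^3$ contain only a fraction $O(1/L)$ of the spikes, at all times.

## 6. Conclusions

When finitely many avalanches occur per recovery time, the LHG network behaves as follows in the thermodynamic limit.

- For $\alpha>1$ it hovers around criticality, with the density (8).
- Avalanches with exponent 3/2 occur only at $\alpha=1$. There is no transition near $\alpha=1.4$.
- Throughout $\alpha>1$, system-size events coexist with power laws of exponents 2 and 3.
- The amplitudes of these laws are fixed by (9), with no adjustable parameter once $P_\infty$ is measured.

The conclusion of [5], that this network is not generically critical, is thereby proved in this regime. Its quasi-critical phase nevertheless has exact power laws, produced by sweeping in the sense of [11]. Their exponents are not those reported in [3].

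Three things remain open. The function $G$ is not known in closed form. We have not shown that the limits $N\to\infty$ and $T\to\infty$ commute for the exponents, and Theorem 3 covers only the self-coupled version. Finally, when $\Gamma$ diverges we prove only (12), and we claim nothing for $\Gamma\gtrsim\sqrt N$.

## Appendix: Loss of memory

We prove the Lemma. The method combines contraction in a projective metric [19] with a coupling of the kind used for chains with complete connections [20]. All constants are uniform over non-increasing profiles with $m(0)<1$.

### A.1. One cycle

Just after a king, put $y(a)=\alpha-m(a)$ on $[0,1)$ and extend it periodically. Then $\alpha-1<y\le\alpha$. Let $\chi(a)=q^{\lfloor a\rfloor}$. A time $t$ later the profile is $m_z=\chi(\alpha-zy)$, with $z=e^{-t}$.

The next king occurs at a value $r=\alpha-\sigma=zy(0)$ that is independent of the past. Its distribution function is $H(r)=W(\alpha-r)$. From (6),

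$$H(r)\le Cr^c,\qquad1-H(\alpha-1-\delta)\le C\delta.$$

The function $g(r)=rH'(r)=\Gamma\zeta(\alpha-r)H(r)$ is bounded by $\Gamma$ and has total variation at most $2\Gamma$.

Put $A(x)=\int_0^x\chi$ and $Y(x)=\int_0^x\chi y$, and let $b_\infty>1$ solve $\alpha A(x)=x$. By (3), the extent exceeds $x$ exactly when $z<z(x):=(\alpha A(x)-x)/Y(x)$. With $r(x)=y(0)z(x)$, the extent therefore has the density $f(x)=g(r(x))\,\ell(x)$ on $(0,b_\infty)$, where

$$\ell=-\frac{z'}z=\frac{\chi y}Y-\frac{\alpha\chi-1}{\alpha A-x}=\frac{1-m_{z(x)}(x)}{z(x)Y(x)}.\tag{A1}$$

The value $m_{z(x)}(x)$ is the next $\sigma^-$. Since $Y(x)\ge cx$,

$$f(x)\le\frac{C\,(1-\sigma^-)}{r(x)\,x}.\tag{A2}$$

Just below $b_\infty$ we have $\alpha\chi<1$, and $r(x)$ is of order $b_\infty-x$. So there is a fixed interval $J\subset(1,b_\infty)$ on which $f\ge\theta/|J|$, for some fixed $\theta\in(0,1)$. We can thus *mark* each cycle independently with probability $\theta$, and draw $b$ uniformly from $J$ in marked cycles.

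### A.2. Kings do not become small

Let $\varepsilon b_\infty<1$, and suppose that $b_{n+1}\le\varepsilon b_n$. At king $n+1$ the profile then falls from $\alpha-r_{n+1}$ to below one within a distance $\varepsilon b_n$. Recovery only shrinks differences on $[0,1)$. Hence

$$\alpha-1-r_{n+1}\le\mu\big((b_n,(1+\varepsilon)b_n]\big),\qquad\mu=\alpha|d\chi|+|d(\chi y)|,$$

where $y$ is the state after king $n-1$. The measure $\mu$ has total mass at most $C$.

By (A2) and Fubini's theorem, the right side, restricted to $r_n\ge\delta$, has mean at most $(C/\delta)\ln(1+\varepsilon)$. Markov's inequality with $\delta=\varepsilon^{1/3}$ gives

$$\mathbb P(b_{n+1}\le\varepsilon b_n)\le C\delta^c+C\delta+C\varepsilon/\delta^2\le C\varepsilon^c.$$

This remains true, with another constant, conditionally on cycle $n$ being marked.

If one of the last $k$ cycles is marked and all later ratios $b_{i+1}/b_i$ exceed $e^{-k}$, then $b_n\ge e^{-k^2}$. Therefore

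$$\mathbb P\big(b_n<e^{-k^2}\big)\le(1-\theta)^k+Cke^{-ck}\le Ce^{-c'k}.\tag{A3}$$

This holds for $n\ge k$, and also for every $n$ following a cycle conditioned to be marked. Using (A2) once more, for $n\ge k$,

$$\mathbb P(\sigma_n^->1-\eta)\le Ce^{-c'k}+C\delta^c+C\eta\,(1+k^2)/\delta.\tag{A4}$$

Choosing first $k$, then $\delta$, and then $\eta$ makes this arbitrarily small.

### A.3. Coupling

For two states put

$$d=\frac{\sup(y/\tilde y)}{\inf(y/\tilde y)}-1\le C.$$

Suppose that both undergo a king of the same extent $b$. Then $zY(b)=\tilde z\tilde Y(b)$, so the range of the ratio $zy/(\tilde z\tilde y)$ straddles one. The new state is $\alpha(1-\chi)+\chi zy$, evaluated at $a+b$. The new ratio is thus a convex combination of one and the old ratio, with weight at most $\chi(a+b)$ on the latter.

Consequently the new ratio is within $d$ of one, and $d$ does not increase. In a marked cycle $b>1$, so $d$ is multiplied by at most $q$.

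Next compare the two densities. We have $|\ln r(x)-\ln\tilde r(x)|\le d$, and (A1) gives $|\ell-\tilde\ell|\le Cd/x$. Since $\ell\,dx=-d\ln r$ and $g$ has bounded variation,

$$\int_{x_0}^{b_\infty}|f-\tilde f|\le\int|g(r)-g(\tilde r)|\,\ell\,dx+\Gamma\int_{x_0}^{b_\infty}|\ell-\tilde\ell|\,dx\le Cd\left(1+\ln\frac{b_\infty}{x_0}\right).\tag{A5}$$

Run two copies with the same marks. Use equal extents in marked cycles and a maximal coupling otherwise. After a run of $M$ marks, $d\le Cq^M$.

Apply (A3) and (A5) with $x_0=e^{-(M+j)^2}$. The probability that the extents first differ $j$ cycles after the run is at most

$$Ce^{-c'(M+j)}+Cq^M(1-\theta u)^{j-1}(M+j)^2.$$

For large $M$, the sum over $j\ge1$ is below $1/2$. After a mismatch we wait for the next run of $M$ marks and try again. The time of the last mismatch is therefore tight, uniformly in the initial states, and later marks drive $d$ to zero.

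For any Lipschitz function $\psi$, the mean of $\psi(\sigma_n^-,b_n)$ thus forgets the initial state uniformly as $n\to\infty$. By the Markov property these means form a Cauchy sequence, and the covariances decay uniformly with the lag. Empirical averages therefore converge in mean square to a limit independent of the initial state. By (A3) and (A4), the limiting law has no mass at $b=0$ or at $\sigma^-=1$. ∎
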